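# Effective central charge of hot random anyon chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** An approximate renormalization group predicts that random SU(2)$_k$ anyon chains are "quantum critical glasses", with logarithmically entangled eigenstates at infinite temperature. For every odd $k\ge3$ we prove this scaling for the exact eigenstates, on lengths up to a power of the disorder strength, and we determine the coefficient of the logarithm. The resulting effective central charge is an explicit convergent series. It grows as $4\ln k$, larger by a factor of order $k^3$ than a count of singlets suggests. We also obtain the limiting distribution of the level spacing. For even $k\ge4$, including the three-state Potts chain, we show that the decimation rules break down.

---

Strong disorder can keep an isolated quantum chain from thermalizing, but non-Abelian anyons are incompatible with ordinary many-body localization [1]. Vasseur, Potter and Parameswaran [2] proposed an alternative. Applying the real-space renormalization group for excited states (RSRG-X) [3] to SU(2)$_k$ chains, they found a quantum critical glass with activated dynamics, $\ln t\sim L^\psi$, and eigenstate entanglement $S\sim\ln L$.

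Two questions remain open. The first is the coefficient of $\ln L$, which Ref. [2] left undetermined. For these excited states it is known only in the Ising case $k=2$ [4]. Ground-state values are available [5–7], and for SU(2) tree states the entropy has been bounded between $\ln L$ and $\ln^2L$ [8].

The second is whether RSRG-X describes the true eigenstates. Kang, Potter and Vasseur [9] remarked that it should at fixed size and large disorder $W$. Ware, Abanin and Vasseur [10] argued that resonances destroy it beyond a length that grows as a power of $W$. Neither statement comes with an error bound.

In this Letter we compute the coefficient for all odd $k$ and prove that it governs the exact eigenstates for $1\ll L\le W^{1/4}$. Some upper limit on $L$ is unavoidable if Ref. [10] is right. The proofs are in the Supplemental Material.

**Models –** Let $\theta=\pi/(k+2)$. For a spin $a$ put $\xi_a=(2a+1)\theta$, $u_a=\cos\xi_a$ and $d_a=\sin\xi_a/\sin\theta$. The Hamiltonian of Refs. [2,11] can be written

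$$H=\sum_iJ_iQ_i,\qquad Q_{ab}=\sum_{c\in a\otimes b}\frac{u_au_b-u_0u_c}{4\sin^2\theta}\,\hat P_c, \tag{1}$$

where $Q_i=Q_{ab}$ acts on the neighbors $a,b$ joined by bond $i$. We take open chains of spin-$\frac12$ anyons. As in Ref. [2], the $\beta_i=-\ln|J_i|$ are independent exponential variables of mean $W$. The signs are arbitrary.

For odd $k$, replacing each half-integer spin $a$ by $k/2-a$ gives an equivalent chain with integer spins $0,\dots,(k-1)/2$ [11]. We use this description, in which only $0$ is Abelian. The fixed-point data of Ref. [2] become

$$\frac1\psi=N=\sum_ad_a^2=\frac{k+2}{4\sin^2\theta},\qquad \Pi_\star=\frac1{N-1},\qquad P_\star(a)=\Pi_\star d_a^2\quad(a\neq0).$$

At infinite temperature an eigenstate of total charge $c$ has weight proportional to $d_c$. If $\rho_l$ is the block of its left reduced density matrix with charge $l$, its entanglement across a cut is [12]

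$$S=-\sum_l\operatorname{tr}\rho_l\ln(\rho_l/d_l). \tag{2}$$

Omitting $d_l$ changes $S$ by at most $\ln k$.

To set the length $L$, we remove each bond of an infinite chain with probability $1/L$. The pieces have geometrically distributed lengths of mean $L$. This is the generating-function treatment of finite chains familiar from Ref. [13].

**RSRG for excited states –** One step selects the smallest $\beta$, called $\Gamma$, and fuses its anyons $a,b$ into $c$ with probability $d_c/(d_ad_b)$. If $c=0$, the pair is removed and the adjacent bonds merge into one with $\beta=\beta_L+\beta_R-\Gamma$. At an end of the chain the adjacent bond is dropped. If $c\ne0$, the adjacent bonds keep their $\beta$. A complete run, or branch, defines a fusion-tree state. We write $\Gamma_f$ for its last scale.

The rule for $c\neq0$ neglects a factor that multiplies the coupling on the side of $b$,

$$B=\frac{u_bu_c-u_0u_a}{u_c^2-u_0^2}. \tag{3}$$

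This is legitimate only if $B\neq0$. For even $k\ge4$, the step $a=c=k/4$, $b=1$ has $B=0$, and it occurs with positive probability at the fixed point of Ref. [2]. The derivation of $\psi$ given there therefore does not apply to these levels, among them the Potts case $k=4$. For odd $k$ we show that $B$ never vanishes, and we control all the neglected terms.

**Theorem 1.** *Let $k\ge3$ be odd. For a chain of $n\geq2$ anyons, a random eigenstate can be coupled to a random branch so that, except with probability $C_kn^3/W$:*

1. *the eigenstate is within $e^{-n}$ in norm of the tree state;*
2. *the distance $\delta$ from its energy to the nearest other level, of any total charge, obeys $|\ln(1/\delta)-\Gamma_f|\le C_kn$.*

**Entanglement –** Consider a fixed cut. When the bond containing it is decimated, two anyons $b_0,b_1$ fuse into a superspin $c_1$ that straddles the cut. This superspin absorbs anyons $b_2,b_3,\dots$ from either side, with $c_t\in c_{t-1}\otimes b_t$, until first $c_T=0$. We call the resulting tree a *cycle*. It is specified by its labels and by the sides of $b_2,\dots,b_T$.

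At the fixed point, the mean entropy of a cycle is

$$\mathcal S_k=\sum_{T\ge1}2^{1-T}\,\Pi_\star^{T+1}\sum_{\text{cycles of length }T}\Big(\prod_{t=0}^Td_{b_t}\Big)S(\text{cycle}). \tag{4}$$

Each term is computed from a finite product of $F$-symbols, Eq. (S6). The terms with $T>T_0$ add up to at most $(1-\Pi_\star)^{T_0}(T_0+1/\Pi_\star)\ln k$.

**Theorem 2.** *For odd $k\ge3$ and $L\ge2$, the entanglement of the exact eigenstates across a fixed cut, averaged over eigenstates and disorder, is*

$$\overline S=\frac{\tilde c_k}{6}\ln L+O_k\!\left(1+\frac{L^4}{W}\right),\qquad \tilde c_k=\frac{12\,\psi(1-\psi)^2}{1+\psi}\,\mathcal S_k. \tag{5}$$

The decomposition into cycles adapts the ground-state methods of Refs. [5,7]. As a check, the Ising values $\psi=\frac12$ and $\mathcal S=\ln\sqrt2$ give the known $\tilde c=\frac12\ln2$ [4].

The series has a simple limit.

**Theorem 3.** *As $k\to\infty$ through odd values, $\tilde c_k=(4+o(1))\ln k$.*

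Assigning $\ln d_a$ to each singlet, as in Eq. (4) of Ref. [2], would give a coefficient of order $\psi\ln k\sim k^{-3}\ln k$. A cycle, however, contains of order $k^3$ fusions, and each adds $\frac13\ln k$ on average. The fraction $\frac13$ is the density of a maximum matching in a random tree that records the order of the left and right fusions. At large $k$, almost all the entanglement is thus created before the singlet forms.

**Critical scaling –** The same flow determines the statistics of the exact spectrum.

**Theorem 4.** *Fix odd $k\ge3$, and let $L\to\infty$ with $L^3/W\to0$. For a random eigenstate of a chain of geometric length with mean $L$, the variable $\ln(1/\delta)/(A_kWL^\psi)$ converges in distribution to $X$. Here $A_k>0$ is a constant and, for $0<p<1$,*

$$\Pr\left[X>\int_0^p\frac{y^{\psi-1}\,dy}{(1-y)(1-\psi y)^\psi}\right]=(1-p)(1-\psi p). \tag{6}$$

The exponent $\psi$ of Ref. [2] is therefore a property of the Hamiltonian (1) itself, and it fixes the whole scaling function.

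**Discussion –** For odd $k$, quantum critical glass scaling holds over a range of lengths that diverges with the disorder. Its effective central charge is unbounded in $k$, whereas the random-singlet ground states have $\tilde c=\ln d_{1/2}<\ln2$ [6].

We make no claim about $L\to\infty$ at fixed $W$, where the chain may well thermalize [10], and we have not optimized the exponent $\frac14$. For even $k\geq 4$, higher-order couplings must replace those that vanish. The resulting fixed point remains to be found.

---

# Supplemental Material

Throughout, $k$ is odd. In Secs. I and II, constants $C$ depend only on $k$. In Sec. III they are independent of $k$.

## I. DECIMATION RULES AND THEIR ACCURACY

### A. Renormalized couplings

The operator $Q$ exchanges a spin-1 anyon, and each of its vertices depends only on the anyon it touches [11]. Let $V$ embed $c\ne0$ in $a\otimes b$. Since $c\otimes1$ contains $c$ once, $V^\dagger Q_{bx}V=BQ_{cx}$ with $B$ independent of $x$. Choose $x=c$ and total charge zero, so that $b$ and $x$ fuse to $a$. Comparing eigenvalues in (1) gives (3). This argument applies to non-Abelian $c$ at any level, and it agrees with Eq. (S2) of Ref. [2].

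If $c=0$, then $a=b$ and the first-order term vanishes. A neighboring $Q$ takes the pair into channel 1 only. The operator $V^\dagger Q_{xa}Q_{ay}V$ equals $Q_{xy}$ times an $a$-loop with two spin-1 legs. Up to a phase, that loop is the squared norm of a nonzero vertex. Second-order perturbation theory therefore gives $J'=\kappa_aJ_LJ_R/J_s$ with $\kappa_a\neq0$, where $J_s$ is the decimated coupling [2,11].

We now show that $B\ne0$. For odd $k$, $\omega=-e^{i\theta}$ is a root of unity of odd order. Set $X_a=\omega^{2a+1}+\omega^{-2a-1}=-2u_a$. If $B=0$, then $X_bX_c=X_0X_a$. The Galois automorphism $\omega\mapsto\omega^2$ sends each $X$ to $X^2-2$, so

$$(X_b^2-2)(X_c^2-2)=(X_0^2-2)(X_a^2-2).$$

The pairs $\{X_b^2,X_c^2\}$ and $\{X_0^2,X_a^2\}$ then have equal products and equal sums, so they coincide. This is impossible, because $|u_b|,|u_c|<u_0$.

Hence all $|B|$ and $|\kappa_a|$ lie in $[1/C,C]$.

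### B. A single decimation

Let $\Omega=\max_j|J_j|$. For an interval $I$ of bonds put $w(I)=\Omega\prod_{j\in I}(|J_j|/\Omega)$. We say that $H$ has *accuracy* $\epsilon$ if

$$H=\text{const}+\sum_jJ_jQ_j+\sum_IR_I,\qquad\|R_I\|\le\epsilon\,w(I),$$

where $R_I$ is Hermitian and acts on the anyons touched by $I$.

**Lemma 1.** *Let $H$ have at most $n$ anyons and accuracy $\epsilon$. Suppose that $|J_s|=\Omega$, that $|J_j|\le\eta^4\Omega$ for $j\ne s$, and that $\epsilon$ and $n^6\eta$ are sufficiently small. Then a unitary within $Cn^2\eta$ of the identity makes $H$ block diagonal in the charge of bond $s$. Levels in different blocks differ by between $\Omega/C$ and $C\Omega$. Each block has accuracy $C(\epsilon+n^6\eta)$ with respect to the couplings $J'$ of Sec. I A.*

*Proof.* We use a Schrieffer–Wolff rotation [15] in a weighted norm. Drop the constant, and let $H_0=J_sQ_s+R_{\{s\}}$ and $Y=H-H_0$. Any operator on two anyons is a function of their charge. The eigenvalues of $H_0$ are therefore labeled by this charge, and by (1) they are separated by amounts of order $\Omega$.

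Put $x_s=1$, $x_j=|J_j|/(\eta\Omega)\le1$ for $j\neq s$, and $x(I)=\prod_{j\in I}x_j$. Give a family of local terms the norm

$$\|Z\|_x=\sum_I\|Z_I\|/x(I).$$

Terms with no common anyon commute, and we assign any other commutator to the union of the two intervals. Then $\|[Z,Z']\|_x\le2\|Z\|_x\|Z'\|_x$. Each term of $Y$ contains a bond other than $s$, so $\|Y\|_x\le C\nu\Omega$ with $\nu=n^2\eta$.

Let $\mathcal O$ extract the block off-diagonal part. Both $\mathcal O$ and $\Omega\,\mathrm{ad}_{H_0}^{-1}\mathcal O$ add at most the bond $s$ to an interval, so both are bounded in this norm. For off-diagonal anti-Hermitian $A$, the operator $e^AHe^{-A}$ is block diagonal if

$$A=\mathrm{ad}_{H_0}^{-1}\mathcal O\big[e^{\mathrm{ad}_A}Y+(e^{\mathrm{ad}_A}-1-\mathrm{ad}_A)H_0\big].$$

The right side is a contraction on a ball $\|A\|_x\le C\nu$. In the resulting block Hamiltonian, the terms of order at least $i$ in $Y$ have norm at most $C\Omega\nu^i$, for $i=1,2,3$. The first two orders are those of ordinary degenerate perturbation theory. Since $\|\cdot\|\le\|\cdot\|_x$, the first two claims follow.

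Now restrict to one block. Terms acting on at most one remaining anyon are constants. Each new interval $I'$ comes from a bounded number of old intervals $I$. Because $|B|,|\kappa_a|\ge1/C$,

$$x(I)\le C\eta^{-|I'|-e}\prod_{j\in I'}(|J_j'|/\Omega),$$

where $e=1$ if $I'$ contains the bond across a new singlet, and $e=0$ otherwise. There are three cases.

*(i) $|I'|\ge2$.* The new maximum obeys $\Omega'\le C\eta^4\Omega$. Thus

$$\|R'_{I'}\|\le C\eta^{-|I'|-1}(\Omega'/\Omega)^{|I'|-1}w'(I')\le C\eta\,w'(I').$$

*(ii) One bond, $e=0$.* First order gives $J'Q+O(\epsilon|J'|)$. Higher orders contribute at most $C\nu^2\eta^{-1}|J'|=Cn^4\eta|J'|$.

*(iii) The bond across a singlet.* The product of the two adjacent $Q$ terms gives $J'Q$ at second order. There are boundedly many other contributions of first or second order. Each involves some $R_I$, directly or in a denominator, and is $O(\epsilon|J'|)$. Higher orders contribute at most $C\nu^3\eta^{-2}|J'|=Cn^6\eta|J'|$. ∎

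### C. Proof of Theorem 1

Call a branch *good* if, at each step, every other bond has $\beta-\Gamma\ge g$.

The sum over bonds of $|\ln|J_j|+\beta_j|$ grows by at most $C$ per step. Choosing $g=(4K+C)n$ therefore provides the separation in Lemma 1, with $\eta=e^{-Kn}$, along every good branch. The accuracy starts at zero and stays below $C^nn^6\eta$. For $K$ large the lemma applies at every step, and the rotations add up to at most $Cn^3\eta\le e^{-n}$.

The last block is a single eigenstate. Every other level branches off from it at some step, and lies at a distance comparable to the $\Omega$ of that step. So $\delta$ is comparable to the last $\Omega$, which proves the bound on $\ln(1/\delta)$.

Distinct good branches end in orthogonal blocks. The fusion probabilities of a branch multiply to $d_c/d_{1/2}^n$, which is the weight of its eigenstate. This defines the coupling.

It remains to bound the probability of a bad branch. Each residual $\zeta=\beta-\Gamma$ decreases at unit speed, and residuals add when bonds merge. View a residual as a queue of exponential clocks of mean $W$, and concatenate the queues at a merger. By memorylessness, at each decimation any other residual is below $g$ with conditional probability at most $g/W$. A union bound over steps and bonds gives $gn^2/W\le Cn^3/W$. ∎

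## II. FLOW EQUATIONS AND SCALING

### A. Spin and coupling distributions

Treat a removed bond as $\zeta=\infty$. The forward equation for the string of anyons and bonds has three kinds of terms:

- the drift of each $\zeta$;
- the creation of an anyon from a substring $(a,\zeta{=}0,b)$;
- the creation of a bond from a substring $(\zeta',a,\zeta{=}0,a,\zeta'')$.

On a product law each term alters a single factor. The law therefore stays a product [13], with marginals $P(a)$ and $\rho(\zeta)$ that obey the equations of Ref. [2]:

$$\partial_\Gamma P(c)=\rho(0)[K_c-(1-\Pi)P(c)],$$

$$\partial_\Gamma\rho=\partial_\zeta\rho+\rho(0)[\Pi\,\rho*\rho+(1-\Pi)\rho]. \tag{S1}$$

Here $K_c=\sum_{a,b:\,c\in a\otimes b}P(a)P(b)\,d_c/(d_ad_b)$ and $\Pi=K_0$.

The second equation is solved by $\rho=q\lambda e^{-\lambda\zeta}+p\,\delta_\infty$ with $q=1-p$. In the time $d\tau=q\lambda\,d\Gamma$, substitution gives

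$$\frac{dp}{d\tau}=p(1+\Pi q),\qquad\frac{d\lambda}{d\tau}=-\Pi q\lambda,\qquad p(0)=\frac1L,\quad\lambda(0)=\frac1W. \tag{S2}$$

To treat $P$, use the fusion characters $\chi_j(a)=\sin[(2j+1)\xi_a]/(d_a\sin\xi_j)$. They satisfy

$$\chi_j(a)\chi_j(b)=\sum_{c\in a\otimes b}\frac{d_c}{d_ad_b}\chi_j(c),\qquad\sum_jd_j^2\chi_j(a)\chi_j(b)=\frac{N}{d_a^2}\delta_{ab}.$$

For $y_j=\sum_aP(a)\chi_j(a)$, Eq. (S1) reads $dy_j/d\tau=(y_j-1)(y_j+\Pi)$. If $j\ne0$, then $y_j(0)=u_j/u_0<1$, and $z_j=1/(1-y_j)\ge\frac12$ obeys

$$dz_j/d\tau=1-(1+\Pi)z_j.$$

All $y_j$ with $j\neq0$ therefore agree up to $O(e^{-\tau})$. The constraint $P(0)=0$ fixes their common limit to be $-\Pi_\star$. Inverting the transform gives

$$P=P_\star+O(e^{-\tau}),\qquad\Pi=\Pi_\star+O(e^{-\tau}), \tag{S3}$$

independently of $L$ and $W$.

### B. Proof of Theorem 2

The piece containing the cut has length $n$ with $\mathbb E\,n^4\le CL^4$, and $S\le Cn$. By Theorem 1 and the Fannes inequality, replacing eigenstates by tree states changes $\overline S$ by $O(1+L^4/W)$.

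In a tree state, clusters lying on one side of the cut act as local isometries. A closed cycle has zero charge, so it is a tensor factor. The entropy (2) is additive over such factors [12], and is therefore the sum of the entropies of the cycles. An unfinished last cycle is closed by a spectator on the right that carries the total charge. A cycle of length $T$ contributes at most $T\ln k$, by Eq. (S7) below.

The product form of Sec. II A persists when the factor containing the cut is marked. Use the time $dv=\lambda\,d\Gamma$. A marked anyon absorbs a neighbor of law $P$ at rate $q$ on each side. When its cycle closes, it leaves a marked bond of law $\rho*\rho$. Until that bond is decimated, its density $R$ evolves by

$$\partial_\Gamma R=\partial_\zeta R+2\Pi\rho(0)(R*\rho-R).$$

The finite part keeps the form $(\alpha_1+\alpha_2\lambda\zeta)\lambda e^{-\lambda\zeta}$, with

$$\frac{d\alpha_2}{dv}=-\alpha_2+\Pi q^2\alpha_1-2\Pi pq\,\alpha_2,$$

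$$\frac{d\alpha_1}{dv}=\alpha_2-(1+\Pi q^2)\alpha_1-2\Pi pq\,\alpha_1. \tag{S4}$$

These are the equations of a Markov chain. State 2 goes to state 1 at rate 1. State 1 returns to state 2 at rate $\Pi q^2$, or starts a cycle at rate 1. Both are killed at rate $2\Pi pq$, when the cut merges with a removed bond. A closing cycle leads to state 2 with probability $q^2$ and is otherwise killed.

First take the fixed point, $p=0$ and $P=P_\star$. The mean wait from state 2 to the next cycle is $2+\Pi_\star$. Each fusion closes the cycle with probability $P_\star(c)/d_c^2=\Pi_\star$, whatever the current charge $c$. So $T$ is geometric, and the sides are independent fair coin flips. Multiplying the probabilities of the steps gives the weights in (4).

After the first fusion there are on average $(1-\Pi_\star)/\Pi_\star$ more, each taking mean time $\frac12$. The mean period is therefore

$$\bar v=2+\Pi_\star+\frac{1-\Pi_\star}{2\Pi_\star}=\frac{(1+\Pi_\star)(1+2\Pi_\star)}{2\Pi_\star}. \tag{S5}$$

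By the renewal theorem, the mean entropy produced in time $v$ is $\mathcal S_kv/\bar v+O(1)$.

In the actual flow, (S2) and (S3) show that $p$ reaches $\frac12$ at

$$v_*=\frac{\ln L}{1+\Pi_\star}+O(1).$$

Before $v_*$, all rates differ from their fixed-point values by $O(p+e^{-\tau})$, which has a bounded integral. Cycle lengths and durations have exponential tails, so each discrepancy between the two processes changes the expected total by $O(1)$. Killing at time $v$ costs $O(1+v_*-v)$, and this too has a bounded integral against $p$. At $v_*$ the number of anyons left in the piece has a geometric tail, so the rest of the flow contributes $O(1)$.

The tree states thus have mean entropy $\mathcal S_kv_*/\bar v+O(1)$. Substituting $\Pi_\star=\psi/(1-\psi)$ gives (5). ∎

### C. Proof of Theorem 4

By Theorem 1 we may replace $\ln(1/\delta)$ by $\Gamma_f$. Let $h$ be the probability that the piece still contains an anyon. Given that it does, the product form makes the number of anyons geometric with parameter $p$. Hence $\Pr[\Gamma_f>\Gamma]=hq$. The piece empties when its last two anyons form a singlet, so $d\ln h/d\tau=-\Pi p$.

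Now use $p$ as the variable, and note that $1+\Pi_\star q=(1+\Pi_\star)(1-\psi p)$. As $L\to\infty$, the transient (S3) contributes only a constant factor to $\lambda$. Integration gives

$$h\to1-\psi p,\qquad\lambda^{-1}\sim\text{const}\cdot W(pL)^\psi(1-\psi p)^{1-\psi}.$$

Integrating $d\Gamma=dp/[\lambda pq(1+\Pi q)]$ yields (6). The uniform bound $\lambda^{-1}\le CW(pL)^\psi$ controls the region of small $p$. ∎

## III. THE LIMIT OF LARGE LEVEL

By (5), Theorem 3 is equivalent to $\Pi_\star\mathcal S_k/\ln k\to\frac13$.

### A. Upper bound

Let $l_t$ and $r_t$ be the total charges of those among $b_0,\dots,b_t$ that lie left and right of the cut. Step $t\ge2$ updates one of them, and we call the new variable $x_t$. One $F$-move per step gives the amplitude

$$M=\prod_{t=2}^TF_t,\qquad F_t=\big[F^{\,b_t\,l_{t-1}\,r_t}_{c_t}\big]_{l_t,\,c_{t-1}} \tag{S6}$$

for left steps, with the mirror expression for right steps. We regard $M$ as a matrix from right variables to left variables, and write $S(M)$ for the entropy of its squared singular values. Then $0\le S(\text{cycle})-S(M)\le\ln k$.

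Let $G$ be the graph on the variables $x_t$ whose edges are the pairs $(l_t,r_t)$. It is a forest, since each new variable is joined to at most one earlier variable. Let $\mu$ be the size of a maximum matching of $G$. By König's theorem, $G$ has a vertex cover of size $\mu$.

Fixing the variables in the cover makes each $F_t$ a function of one side only. The rank of $M$ is therefore at most $k^\mu$, as in the analogous bound for graph states [14]. Hence

$$S(\text{cycle})\le(\mu+1)\ln k. \tag{S7}$$

To compute $\mu$, split the sequence of sides into maximal runs. Every variable of a run is joined to the last variable of the previous run. The last variables thus form a path. Each carries a pendant leaf if the next run has length at least 2, which happens independently with probability $\frac12$.

Matching a leaf to its neighbor is always optimal. Between two consecutive vertices matched in this way there remains a path of $i$ vertices, with probability $2^{-i-1}$. It supplies $\lfloor i/2\rfloor$ further edges, with mean $\sum_{j\ge1}4^{-j}=\frac13$. There is on average one run per two steps, so

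$$\mathbb E[\mu\mid T]=\frac T2\cdot\frac12\Big(1+\frac13\Big)+O(1)=\frac T3+O(1). \tag{S8}$$

Since $\mathbb E\,T=1/\Pi_\star\to\infty$, the upper bound follows.

### B. Lower bound

Continue the fixed-point fusion process indefinitely, without stopping at $c_t=0$. Sample each $x_t$ with its Born probability $|F_t|^2$.

The six labels of $F_t$ are the edges of a tetrahedron with faces $(l_{t-1},r_{t-1},c_{t-1})$ and $(l_t,r_t,c_t)$. Suppose that the first face has law proportional to $d_ld_rd_c$, and that $b$ has law $d_b^2/N$. Then the six labels have the symmetric law

$$\text{const}\cdot\{6j\}^2\prod_{e}d_e. \tag{S9}$$

The law of the face is therefore stationary. Excluding $b=0$, which leaves the face unchanged, preserves stationarity. The initial face has density at most $[N/(N-1)]^2$ relative to the stationary law. So the law of every tetrahedron is bounded by a constant times (S9).

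**Lemma 2.** *Fix $\epsilon>0$ and the sides of $m$ consecutive steps. Let $M$ be the product of their factors, as a matrix in the $m$ new variables, and let $\mu$ be the matching number of $G$ on these variables. Then $\Pr[S(M)<(\mu-\epsilon)\ln k]\to0$ as $k\to\infty$, uniformly in the position of the steps.*

To deduce the lower bound, measure $l_t$ and $r_t$ after every $m$ steps. These measurements are local, so they do not increase the mean entanglement. They leave a product state over blocks of steps. Within a block, measuring the two final labels lowers the mean entropy by at most $2\ln k$.

Keep the blocks that end before the cycle does and before step $\Lambda/\Pi_\star$. Their mean number is $(1-e^{-\Lambda}+o(1))/(m\Pi_\star)$. The sides are independent of $T$, so Lemma 2 and (S8) give

$$\liminf_{k\to\infty}\frac{\Pi_\star\mathcal S_k}{\ln k}\ge(1-e^{-\Lambda})\Big(\frac13-\frac Cm\Big).$$

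Letting $\Lambda,m\to\infty$ proves Theorem 3.

### C. Proof of Lemma 2

We use the three-term recurrence of the quantum $6j$ symbol [16], in the following form. Let $e,f$ be opposite edges, and fix the other four labels. The orthogonal matrix $F_{ef}$ diagonalizes a tridiagonal matrix in the index $e$, with eigenvalues $u_f$. Its diagonal and off-diagonal entries are $D+O(\theta)$ and $\pm E+O(\theta)$, where

$$\cos\xi_f=D+2E\cos\phi_e \tag{S10}$$

is the relation between the length of $f$ and the dihedral angle at $e$ in a spherical tetrahedron with edge lengths $\xi$. The errors are uniform as long as the two faces at $e$ stay away from degeneracy. The sign $\pm$ only replaces $\phi_e$ by $\pi-\phi_e$.

*Step 1: the tetrahedra are nondegenerate.* For polynomials $g_1,g_2$, the sum $\sum_{e,f}F_{ef}^2\,g_1(u_e)g_2(u_f)$ is the trace of a band matrix with slowly varying entries. Multiplied by $\theta$, it converges to

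$$\frac1{2\pi}\int d\xi_e\int_0^\pi d\phi\;g_1(\cos\xi_e)\,g_2(D+2E\cos\phi).$$

Summing over the other four labels shows that (S9) converges weakly to a law carried by nondegenerate tetrahedra. With probability arbitrarily close to one, all $m$ tetrahedra therefore lie in a fixed compact set of nondegenerate shapes. We work in such a set from now on.

*Step 2: each factor is a slowly modulated wave.* Vary one label $j$ of a factor $F$ over a fixed small interval of $\xi_j$. Define the complex number $z_j$ by $F(j)=\operatorname{Re}z_j$ and $F(j-1)=\operatorname{Re}(z_je^{-i\phi_j})$. The recurrence gives

$$z_{j+1}=e^{i\phi_j}z_j+O(\theta|z_j|).$$

So $|z_j|$ changes by a bounded factor over the interval, which contains of order $k$ points. Orthogonality and tetrahedral symmetry give $\sum_jF(j)^2\le C$. Hence

$$F(j)=\sqrt\theta\,\operatorname{Re}\Big[a_j\exp\Big(i\sum_{j'<j}\phi_{j'}\Big)\Big],\qquad|a_j|\le C,\quad|a_{j+1}-a_j|\le C\theta. \tag{S11}$$

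We need no regularity of $a_j$ in the other five labels. Equation (S11) also shows that each configuration of the $3m+3$ labels of the block has probability at most $Ck^{-3m-3}$.

*Step 3: the frequency depends on the opposite variable.* The edges $l_t$ and $r_t$ occur together only in tetrahedra $t$ and $t+1$, which share the face $(l_t,r_t,c_t)$. Let $\alpha$ be the angle of that face between $l_t$ and $c_t$. In either tetrahedron, the spherical law of cosines gives

$$\frac{\partial\phi_{l_t}}{\partial\xi_{r_t}}=-\frac{\cot\phi_{c_t}}{\sin\alpha}\,\frac{\partial\alpha}{\partial\xi_{r_t}},\qquad\frac{\partial\alpha}{\partial\xi_{r_t}}\ne0,$$

and likewise with $l$ and $r$ exchanged. A signed sum over the two tetrahedra vanishes only if their values of $\cot\phi_{c_t}$ agree up to sign. This happens on a null set, because the second value is strictly monotonic in $x_{t+1}$ and the first does not involve $x_{t+1}$. For the last face the condition is $\cot\phi_{c_t}=0$, which is also null.

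By the probability bound of Step 2, we can choose finitely many small disjoint boxes in the variables $\xi$, independent of $k$, whose closures avoid these sets and whose total probability is arbitrarily close to one.

*Step 4: removing leaves.* Restrict $M$ to one box and divide each factor by $\sqrt\theta$. Let $x$ be a leaf of $G$ with neighbor $y$, and let $U(x,y)$ be the product of the factors containing $x$. Its other free arguments lie on the same side as $x$, and we hold them fixed.

By (S11), $U$ is a bounded sum of terms $a(x,y)\exp[i\sum_{x'<x}\varpi(x',y)]$, where $\varpi$ is a signed sum of dihedral angles at $x$. By Step 3, $\varpi(x,y)-\varpi(x,y')$ has magnitude comparable to $\theta|y-y'|$, and less than $\pi$ in a small box. It changes by $O(\theta^2|y-y'|)$ when $x$ increases by one.

Summation by parts in $x$ then bounds the inner product of columns $y$ and $y'$ by $Ck/(1+|y-y'|)$. Summing over $y'$ gives $\|U\|^2\le Ck\ln k$.

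Write $M=UM'$ entrywise, and let $M'_y$ be $M'$ with $y$ fixed. Since $U$ depends on the opposite side only through $y$,

$$\|M\|\le\sup\|U\|\;\max_y\|M'_y\|.$$

Removing a leaf and its neighbor thus costs a factor $C(k\ln k)^{1/2}$. Removing an isolated vertex costs $Ck^{1/2}$. Repeating these operations exhausts the forest and removes exactly $\mu$ pairs. Restoring the factors $\sqrt\theta$ and summing over boxes, the part $M_1$ of $M$ supported on the boxes obeys

$$\|M_1\|\le Ck^{-m/2}\,k^{(m-2\mu)/2}\,(k\ln k)^{\mu/2}=C(\ln k/k)^{\mu/2}.$$

*Step 5: the entropy.* Let $\mathcal P$ project onto the Schmidt vectors of $M$ with weight above $k^{-\mu+\epsilon/2}$. Its rank is at most $k^{\mu-\epsilon/2}$, so in Hilbert–Schmidt norm

$$\|\mathcal PM\|_2\le k^{(\mu-\epsilon/2)/2}\|M_1\|+\|M-M_1\|_2.$$

The first term tends to zero. The mean square of the second is the probability of lying outside the boxes, which is arbitrarily small. Hence $\|\mathcal PM\|_2\to0$ in probability. If $\mu=0$ there is nothing to prove. Otherwise the inequality

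$$S(M)\ge(1-\|\mathcal PM\|_2^2)(\mu-\epsilon/2)\ln k$$

proves the lemma. ∎
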